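\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Int}{\mathrm{I}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Homomorphism homogeneous oriented graphs]{A short proof of the classification of homomorphism homogeneous oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homomorphism homogeneity is a variant of Fra\"\i{}ss\'e's homogeneity, due to Cameron and Ne\v{s}et\v{r}il, in which homomorphisms take the place of isomorphisms. The countable oriented graphs with this property were determined by Pavlica, Pech, and Pech. We give a short proof of their classification. It needs neither cores nor minimal witnesses, and it includes the case of strict posets, which was previously quoted from the work of Cameron and Lockett. Apart from textbook facts, the only result that we assume is Lachlan's list of the homogeneous tournaments.
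\end{abstract}

\maketitle

\section{Introduction}

Following Fra\"\i{}ss\'e \cite{Fra53}, one calls a structure \emph{homogeneous} when all isomorphisms between its finite substructures are restrictions of automorphisms. The countable homogeneous tournaments were determined by Lachlan \cite{Lac84}, and the countable homogeneous oriented graphs by Cherlin \cite{Che98}. In 2006 Cameron and Ne\v{s}et\v{r}il \cite{CN06} proposed to study the \emph{homomorphism homogeneous} (HH) structures, in which all homomorphisms between finite substructures are restrictions of endomorphisms. Classifications followed for strict posets (Cameron and Lockett \cite{CL10}), for reflexive posets (Ma\v{s}ulovi\'c \cite{Mas07}), and for finite loopless oriented graphs (Ma\v{s}ulovi\'c \cite{Mas15}). Coleman \cite{Col20} noticed that an HH oriented graph has no induced oriented path of length two.

The countable HH oriented graphs were classified by Pavlica, Pech, and Pech \cite[Theorems 2.21 and 4.4]{PPP24}, and theirs is the only proof known to us. It starts from a model theoretic theorem on homogeneous cores \cite{PP16}, and refers to \cite{CL10} for the acyclic case. When there is a cycle, a study of small configurations, divided according to the core, shows that the graph arises from a tournament by replacing vertices with independent sets. An analysis of minimal witnesses, together with the forbidden subtournaments of the circular tournament $S(2)$, then decides how large these sets may be.

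Here we prove the classification directly (Theorems~\ref{thm:main} and~\ref{thm:disc}). In the acyclic case we reduce homomorphism homogeneity to interpolation conditions, and the list follows from these. In the presence of a cycle, a single homomorphism defined on three vertices shows that non-adjacent vertices have the same neighbours. The quotient tournament is then a retract, so it is homogeneous without any appeal to cores. Finally, the graphs over $S(2)$ are handled by choosing the first of finitely many points on a half-circle. Like the original proof, ours uses Lachlan's theorem, which is the special case of the classification for tournaments.

Our terminology follows \cite{PPP24}. An \emph{oriented graph} is a non-empty set of vertices with an asymmetric relation $\to$, so there are no loops. We write $x\sim y$, and call $x$ and $y$ \emph{adjacent} or \emph{neighbours}, if $x\to y$ or $y\to x$. For sets of vertices, $L\to R$ means that $a\to b$ for all $a\in L$ and $b\in R$; braces around singletons are omitted. Sets of vertices are identified with the subgraphs they induce. A \emph{local homomorphism} of $\Gamma$ is an arc-preserving map from a finite subset of $\Gamma$ to $\Gamma$. \emph{Weak connectedness} and \emph{components} refer to the relation $\sim$, and $k\cdot\Gamma$ is the disjoint union of $k$ copies of $\Gamma$. Finite sets count as countable.

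Section~\ref{sec:conn} treats the weakly connected graphs, and Section~\ref{sec:disc} the disconnected ones. Section~\ref{sec:discussion} records which steps come from earlier work, and explains why one of the classes needs an additional condition if the list is to be a characterization.

\section{Weakly connected homomorphism homogeneous oriented graphs}\label{sec:conn}

We begin with three known facts. The first is the usual one-point extension criterion.

\begin{lemma}\label{lem:onepoint}
A countable oriented graph $\Gamma$ is HH if and only if, for every vertex $v$, all finite sets $L,R$ with $L\to v\to R$, and every homomorphism $h\colon L\cup R\to\Gamma$, there is a vertex $w$ with $h[L]\to w\to h[R]$.
\end{lemma}

\begin{proof}
If $\Gamma$ is HH, take for $w$ the image of $v$ under an endomorphism extending $h$. Conversely, let $g$ be a local homomorphism with domain $A$, and let $v\notin A$. Apply the condition to the sets of in-neighbours and out-neighbours of $v$ in $A$. Then $v\mapsto w$ extends $g$ to a local homomorphism on $A\cup\{v\}$. Repeating this along an enumeration of $\Gamma$ yields an endomorphism.
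\end{proof}

\begin{lemma}[Coleman \cite{Col20}]\label{lem:path}
In an HH oriented graph, $x\to z\to y$ implies $x\sim y$. Hence a common neighbour of two non-adjacent vertices is either an in-neighbour of both or an out-neighbour of both.
\end{lemma}

\begin{proof}
If $x\not\sim y$, then some endomorphism sends both $x$ and $y$ to $x$. The image $w$ of $z$ satisfies $x\to w\to x$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:tour}
For countable tournaments, being HH is equivalent to being homogeneous.
\end{lemma}

\begin{proof}
Homomorphisms between tournaments are embeddings. Thus a homogeneous tournament is HH. In an HH tournament, every isomorphism between finite subtournaments extends to any further vertex, and so does its inverse. A back-and-forth construction extends it to an automorphism.
\end{proof}

Let $I_1$ be the one-vertex graph and $C_3$ the oriented triangle. The vertices of $S(2)$ form a countable dense subset of the unit circle without antipodal pairs, and $x\to y$ holds when $\det(x,y)>0$, that is, when the counter-clockwise angle from $x$ to $y$ lies in $(0,\pi)$. The tournament $T^\infty$ is the countable one in which, for all disjoint finite sets $X$ and $Y$, some vertex $w$ satisfies $X\to w\to Y$.

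\begin{theorem}[Lachlan \cite{Lac84}]\label{thm:lachlan}
Up to isomorphism, the countable homogeneous tournaments are $I_1$, $C_3$, $(\bQ,<)$, $S(2)$, and $T^\infty$.
\end{theorem}

By Lemma~\ref{lem:path}, an HH oriented graph either contains $C_3$ or has a transitive arc relation. In the second case it is a strict poset. We consider the two possibilities separately.

\subsection*{Acyclic homomorphism homogeneous oriented graphs}

In this subsection posets are strict, and we write $<$ for $\to$. Upper and lower bounds are also strict, and the empty set is included among the finite sets. A poset is a \emph{tree} if the elements below any given element form a chain; \emph{dual trees} are defined dually. An \emph{$X_4$-set} consists of two $2$-element antichains $A<B$, and a \emph{midpoint} of it is an element $w$ with $A<w<B$.

\begin{definition}
Let $m,n\ge0$. A poset \emph{satisfies $\Int(m,n)$} if for all sets $L<R$ with $|L|\le m$ and $|R|\le n$ there is an element $w$ with $L<w<R$. It has the \emph{interpolation property} if it satisfies $\Int(m,n)$ for all $m$ and $n$. The pair $(m,n)$ \emph{occurs} in a poset if $A<v<B$ for some element $v$ and antichains $A,B$ with $|A|=m$ and $|B|=n$.
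\end{definition}

\begin{proposition}\label{prop:posets}
A countable weakly connected poset is HH if and only if it is, up to isomorphism, one of the following:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $I_1$;
\item $(\bQ,<)$;
\item a tree without minimal elements in which no finite set has a maximal lower bound;
\item a dual tree without maximal elements in which no finite set has a minimal upper bound;
\item a poset in which every finite set has lower and upper bounds, no finite set has a maximal lower bound or a minimal upper bound, and no $X_4$-set has a midpoint;
\item a poset with the interpolation property.
\end{enumerate}
\end{proposition}

We deduce this from the next lemma.

\begin{lemma}\label{lem:int}
Let $P$ be a countable poset.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ is HH if and only if it satisfies $\Int(m,n)$ for every pair $(m,n)$ that occurs in it.
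\item If $P$ satisfies $\Int(2,n)$, then it satisfies $\Int(m,n)$ for all $m$. Dually, $\Int(m,2)$ implies $\Int(m,n)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P$ be HH, let $A<v<B$ with antichains $A,B$ of sizes $m,n$, and let $L<R$ with $|L|\le m$ and $|R|\le n$. After shrinking $A$ and $B$, we can map $A$ bijectively onto $L$ and $B$ bijectively onto $R$. This map is a homomorphism, so Lemma~\ref{lem:onepoint} gives $w$ with $L<w<R$.

Conversely, take $L<v<R$ and $h$ as in Lemma~\ref{lem:onepoint}. Let $A$ be the set of maximal elements of $L$, and $B$ the set of minimal elements of $R$. Then $(|A|,|B|)$ occurs and $h[A]<h[B]$, so $h[A]<w<h[B]$ for some $w$. By transitivity, $h[L]<w<h[R]$.

(b) Let $L<R$ with $|L|\ge3$ and $|R|\le n$. Replace two elements $a,b$ of $L$ by one element $c$ with $\{a,b\}<c<R$, and use induction on $|L|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:posets}]
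Consider the conditions
\[
(\downarrow)\quad \Int(1,n)\text{ for all }n,
\qquad\qquad
(\uparrow)\quad \Int(m,1)\text{ for all }m.
\]
Condition $(\downarrow)$ says exactly that every finite set has a lower bound (the case $L=\emptyset$), but no maximal one (the case $|L|=1$). Condition $(\uparrow)$ is its dual.

Let $P$ be a weakly connected HH poset with more than one element. The pairs $(1,0)$ and $(0,1)$ occur, so by Lemma~\ref{lem:int} there are no maximal or minimal elements. Hence $(1,1)$ occurs, and $P$ is dense. If $P$ is not a dual tree, then $(1,2)$ occurs, and the lemma gives $(\downarrow)$. Dually, if $P$ is not a tree, then $(\uparrow)$ holds.

If $P$ is both a tree and a dual tree, then comparability is transitive. So $P$ is a chain, and $P\cong(\bQ,<)$ by Cantor's theorem. If it is exactly one of the two, then it belongs to (3) or (4). If it is neither, then it belongs to (5), unless some $X_4$-set has a midpoint. In that event $(2,2)$ occurs, so $\Int(2,2)$ holds, and two applications of Lemma~\ref{lem:int}(b) give (6).

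For the converse we use Lemma~\ref{lem:int}(a). The cases (1), (2), and (6) are immediate. A poset in (5) satisfies $(\downarrow)$ and $(\uparrow)$, and only pairs with $\min(m,n)\le1$ occur in it. In a tree from (3) only pairs with $m\le1$ occur, so we need $(\downarrow)$, and it only remains to see that finite sets have lower bounds. In a tree, the relation ``$c\le x$ and $c\le y$ for some $c$'' between $x$ and $y$ is transitive. It holds for adjacent elements, and so for all pairs by weak connectedness. By induction, every finite set lies weakly above some element, and this element is not minimal. Case (4) is dual.
\end{proof}

In \cite{CL10,PPP24} the last class is described in terms of the countable universal homogeneous poset $\cP$. An \emph{extension} of $\cP$ is a poset on the same set whose order contains that of $\cP$. The only property of $\cP$ that we need is that outside each finite subset there is an element incomparable with all its members.

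\begin{lemma}[Cameron and Lockett \cite{CL10}]\label{lem:ext}
A countable poset $P$ with the interpolation property is isomorphic to an extension of $\cP$.
\end{lemma}

\begin{proof}
We construct a bijective homomorphism $\cP\to P$ by going back and forth. Let $g\colon A\to P$ be an injective homomorphism with $A\subseteq\cP$ finite. To add $x\in\cP\setminus A$ to the domain, let $L$ and $R$ be the sets of elements of $A$ below and above $x$. There is $w$ with $g[L]<w<g[R]$. Interpolating repeatedly between $g[L]$ and the last element found gives infinitely many such $w$, and we send $x$ to one outside $g[A]$. To add $y\in P\setminus g[A]$ to the image, send to $y$ an element of $\cP\setminus A$ that is incomparable with all of $A$.
\end{proof}

\subsection*{Homomorphism homogeneous oriented graphs with cycles}

Let $T$ be a tournament, and let $f$ map a countable set $S$ onto its vertices. As in \cite{PPP24}, $T[f]$ is the oriented graph on $S$ in which $a\to b$ means $f(a)\to f(b)$. Two of its vertices are non-adjacent exactly when they lie in the same fibre of $f$.

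\begin{proposition}\label{prop:blowup}
A countable weakly connected HH oriented graph $\Gamma$ containing $C_3$ has the form $T[f]$, where $T$ is $C_3$, $S(2)$, or $T^\infty$.
\end{proposition}

Call two vertices \emph{twins} if they have the same in-neighbours and the same out-neighbours. The main step is the following.

\begin{lemma}\label{lem:twins}
In an HH oriented graph containing $C_3$, two distinct non-adjacent vertices $x,y$ with a common neighbour are twins.
\end{lemma}

\begin{proof}
Every arc is the image of an arc of $C_3$ under an endomorphism, and therefore lies on an oriented triangle. We first find vertices $s,t$ with
\begin{equation}\label{eq:st}
s\to\{x,y\}\to t\to s.
\end{equation}
By Lemma~\ref{lem:path}, $x$ and $y$ have a common in-neighbour or a common out-neighbour. If $s\to\{x,y\}$, choose $t$ with $x\to t\to s$. By the same lemma, $t\to s\to y$ gives $t\sim y$, and then $x\to t$ forces $y\to t$. The other case follows by reversing all arcs.

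Now let $x\to z$. The only arcs on $\{s,x,y\}$ are $s\to x$ and $s\to y$, and we have $x\to z$ and $x\to t$. Hence
\[
\begin{pmatrix} s&x&y\\ x&z&t\end{pmatrix}
\]
is a local homomorphism. Let $w$ be the image of $t$ under an endomorphism extending it. By \eqref{eq:st}, $\{z,t\}\to w\to x$. We apply Lemma~\ref{lem:path} again. From $y\to t\to w$ we get $y\sim w$, so $w\to x$ forces $w\to y$. From $z\to w\to y$ we get $z\sim y$, so $x\to z$ forces $y\to z$.

Thus every out-neighbour of $x$ is an out-neighbour of $y$. The remaining inclusions follow by exchanging $x$ with $y$ and by reversing all arcs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
There is no shortest path of the form $x_0\sim x_1\sim x_2\sim x_3$, since $x_0$ and $x_2$ would be twins by Lemma~\ref{lem:twins}, giving $x_0\sim x_3$. So any two distinct non-adjacent vertices have a common neighbour, and are twins. Conversely, twins are non-adjacent, as there are no loops. Hence the twin classes form a tournament $T$, and $\Gamma=T[f]$ for the quotient map $f$.

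Choose one vertex from each class. This identifies $T$ with a subgraph of $\Gamma$ on which $f$ is the identity. A local homomorphism of $T$ extends to an endomorphism $e$ of $\Gamma$, and hence to the endomorphism $f\circ e|_T$ of $T$. So $T$ is HH, and it is homogeneous by Lemma~\ref{lem:tour}. As $T$ contains $C_3$, Theorem~\ref{thm:lachlan} completes the proof.
\end{proof}

We still have to determine the admissible fibres.

\begin{proposition}\label{prop:fibres}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $C_3[f]$ is HH exactly when all fibres of $f$ are singletons.
\item $S(2)[f]$ is HH exactly when all fibres of $f$ have at most two elements.
\item $T^\infty[f]$ is always HH.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $T[f]$ is HH, where $T$ is $C_3$ or $S(2)$, and take $n$ distinct vertices in one fibre. They have a common in-neighbour, and every map from them to $T[f]$ is a local homomorphism. So any $n$ vertices of $T$ have a common in-neighbour. In $C_3$ this fails for two distinct vertices. In $S(2)$ it fails for an oriented triangle, because the out-neighbours of a vertex lie on an open half-circle and so form a transitive tournament. This proves necessity in (a) and (b). Sufficiency in (a) holds because $C_3$ is homogeneous.

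For the rest, take $L\to v\to R$ and $h$ as in Lemma~\ref{lem:onepoint}. We may assume that $A=L\cup R$ is non-empty. Since $f$ is surjective, it suffices to find a vertex $u$ of the underlying tournament with
\begin{equation}\label{eq:goal}
fh[L]\to u\to fh[R].
\end{equation}

\smallskip\noindent\textbf{The tournament $T^\infty$.}
If $a\in L$ and $b\in R$, then $f(a)\to f(v)\to f(b)$, so $a\sim b$, and therefore $h(a)\sim h(b)$. Thus $fh[L]$ and $fh[R]$ are disjoint, and $u$ exists by the definition of $T^\infty$.

\smallskip\noindent\textbf{The tournament $S(2)$.}
Put $\varepsilon_a=-1$ for $a\in L$ and $\varepsilon_a=1$ for $a\in R$, and consider the points
\[
p_a=\varepsilon_a\, f(a),\qquad q_a=\varepsilon_a\, f(h(a))\qquad(a\in A)
\]
of the unit circle. The assumption $L\to v\to R$ says that $\det(f(v),p_a)>0$ for all $a$, and \eqref{eq:goal} says that $\det(u,q_a)>0$ for all $a$. Since $h$ preserves arcs, $\det(f(b),f(a))$ and $\det(fh(b),fh(a))$ have the same sign whenever the former is non-zero. Consequently,
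\begin{equation}\label{eq:sign}
\det(p_b,p_a)>0\quad\Longrightarrow\quad\det(q_b,q_a)>0.
\end{equation}

The points $p_a$ lie on the open half-circle that follows $f(v)$ counter-clockwise. Let $p$ be the first of them, and let $F=\{a\in A\mid p_a=p\}$. As $S(2)$ has no antipodal vertices, the members of $F$ have the same sign $\varepsilon_a$ and lie in one fibre. So there are at most two points $q_a$ with $a\in F$, and they are not antipodal. We can therefore choose $b\in F$ such that the counter-clockwise angle from $q_b$ to $q_a$ lies in $[0,\pi)$ for all $a\in F$. For $a\notin F$ we have $\det(p_b,p_a)>0$, so by \eqref{eq:sign} this angle lies in $(0,\pi)$. Since $A$ is finite and the vertices of $S(2)$ are dense, a vertex $u$ slightly clockwise from $q_b$ satisfies $\det(u,q_a)>0$ for all $a\in A$.
\end{proof}

Propositions~\ref{prop:posets}, \ref{prop:blowup}, and~\ref{prop:fibres}, together with Lemma~\ref{lem:ext}, give the classification.

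\begin{theorem}\label{thm:main}
A countable weakly connected oriented graph is homomorphism homogeneous if and only if it is, up to isomorphism, one of the following:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $I_1$;
\item $(\bQ,<)$;
\item a tree without minimal elements in which no finite set has a maximal lower bound;
\item a dual tree without maximal elements in which no finite set has a minimal upper bound;
\item a poset in which every finite set has lower and upper bounds, no finite set has a maximal lower bound or a minimal upper bound, and no $X_4$-set has a midpoint;
\item an extension of the countable universal homogeneous strict poset that has the interpolation property;
\item $C_3$;
\item $S(2)[f]$, where each fibre of $f$ has one or two elements;
\item $T^\infty[f]$, where $f$ is any surjection from a countable set.
\end{enumerate}
\end{theorem}

\section{Disconnected homomorphism homogeneous oriented graphs}\label{sec:disc}

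This case needs only the fact that an endomorphism maps each component into a component.

\begin{theorem}\label{thm:disc}
A countable disconnected oriented graph $\Gamma$ is homomorphism homogeneous if and only if $\Gamma\cong k\cdot T$, where $1<k\le\omega$ and $T$ is one of $I_1$, $C_3$, $(\bQ,<)$, $S(2)$, and $T^\infty$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be HH. If distinct vertices $x,y$ of one component were non-adjacent, then fixing $x$ and sending $y$ to another component would be a local homomorphism with no extension. So all components are tournaments.

Let $C$ and $D$ be components, possibly equal, and let $g$ be an isomorphism from a non-empty finite subtournament of $C$ onto one of $D$. An endomorphism extending $g$ embeds $C$ into $D$. Thus $g$ extends to any further vertex of $C$, and likewise $g^{-1}$ extends to any further vertex of $D$. By back-and-forth, $g$ extends to an isomorphism $C\to D$. The components are therefore homogeneous and pairwise isomorphic, and Theorem~\ref{thm:lachlan} applies.

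Conversely, let $\Gamma=k\cdot T$ with $T$ homogeneous, and take $L\to v\to R$ and $h$ as in Lemma~\ref{lem:onepoint}. The set $L\cup R$ lies in the component $C$ of $v$, so it is a tournament, and $h$ embeds it into some component $D$. By the homogeneity of $T$, the map $h$ extends to an isomorphism $C\to D$. The image of $v$ is the required vertex $w$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection*{About the proof}
The classification and the plan of describing the graphs with cycles as $T[f]$ are due to Pavlica, Pech, and Pech. The necessity of the bounds in Proposition~\ref{prop:fibres} and the argument of Section~\ref{sec:disc} also follow \cite{PPP24}.

The three-vertex map in Lemma~\ref{lem:twins} appears in the proof of \cite[Proposition 2.13]{PPP24}, where it excludes one of two four-vertex configurations. The other configuration is excluded there by distinguishing the possible cores. Our observation is that the map is a homomorphism whether or not $z$ and $t$ are adjacent. It can therefore be applied directly to the given pair $x,y$, and both the configurations and the cores become unnecessary.

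Replacing points by their antipodes is a classical device for $S(2)$; see \cite{Cam81}. In \cite[Section 6]{PPP24} it serves to count ages. Here it replaces the analysis of minimal witnesses and the description of $S(2)$ by forbidden subtournaments.

Proposition~\ref{prop:posets} is a result of Cameron and Lockett \cite[Proposition 15]{CL10}, subject to the point discussed next, and the division into cases by trees and midpoints is theirs (see also \cite{Mas07}). The induction in Lemma~\ref{lem:int}(b) is the standard one for the Riesz interpolation property.

\subsection*{About class (6)}
Theorem 2.21 of \cite{PPP24} asserts that every countable weakly connected HH oriented graph is on the list, with class (6) consisting of all extensions of $\cP$. That statement follows from Theorem~\ref{thm:main}. For the converse, however, the interpolation property has to be required, although \cite[Proposition 2.8]{PPP24}, quoting \cite{CL10}, lists all extensions of $\cP$ as HH.

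To see this, take incomparable elements $a,b$ of $\cP$, and put
\[
x\prec y\quad\Longleftrightarrow\quad x<y\ \text{ or }\ (x\le a\text{ and }b\le y).
\]
This is the least strict order that contains $<$ and the pair $(a,b)$. If $a\prec z\prec b$, then $a<z$ or $b\le z$, and also $z<b$ or $z\le a$. Each of the four combinations is impossible. So this extension of $\cP$ fails $\Int(1,1)$, while $(1,1)$ occurs in it. By Lemma~\ref{lem:int}(a), it is not HH.

\section{Concluding remarks}

The representation $\Gamma=T[f]$ requires much less than homomorphism homogeneity. The proofs of Lemmas~\ref{lem:path} and~\ref{lem:twins} only extend local homomorphisms on at most three vertices to one further vertex, and they do not use countability. Hence every weakly connected oriented graph that contains $C_3$ and admits these extensions arises from a tournament by replacing vertices with independent sets. This may be useful for weaker forms of homomorphism homogeneity.

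\begin{thebibliography}{99}

\bibitem{Cam81}
P.~J. Cameron, \emph{Orbits of permutation groups on unordered sets, II}, J. London Math. Soc. (2) \textbf{23} (1981), 249--264.

\bibitem{CL10}
P.~J. Cameron and D.~C. Lockett, \emph{Posets, homomorphisms and homogeneity}, Discrete Math. \textbf{310} (2010), 604--613.

\bibitem{CN06}
P.~J. Cameron and J.~Ne\v{s}et\v{r}il, \emph{Homomorphism-homogeneous relational structures}, Combin. Probab. Comput. \textbf{15} (2006), 91--103.

\bibitem{Che98}
G.~L. Cherlin, \emph{The classification of countable homogeneous directed graphs and countable homogeneous $n$-tournaments}, Mem. Amer. Math. Soc. \textbf{131} (1998), no.~621.

\bibitem{Col20}
T.~D.~H. Coleman, \emph{Two Fra\"\i{}ss\'e-style theorems for homomorphism-homogeneous relational structures}, Discrete Math. \textbf{343} (2020); arXiv:1812.01934.

\bibitem{Fra53}
R.~Fra\"\i{}ss\'e, \emph{Sur certaines relations qui g\'en\'eralisent l'ordre des nombres rationnels}, C. R. Acad. Sci. Paris \textbf{237} (1953), 540--542.

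\bibitem{Lac84}
A.~H. Lachlan, \emph{Countable homogeneous tournaments}, Trans. Amer. Math. Soc. \textbf{284} (1984), 431--461.

\bibitem{Mas07}
D.~Ma\v{s}ulovi\'c, \emph{Homomorphism-homogeneous partially ordered sets}, Order \textbf{24} (2007), 215--226.

\bibitem{Mas15}
D.~Ma\v{s}ulovi\'c, \emph{Towards the characterization of finite homomorphism-homogeneous oriented graphs with loops}, Graphs Combin. \textbf{31} (2015), 1613--1628.

\bibitem{PPP24}
B.~Pavlica, Ch.~Pech, and M.~Pech, \emph{The classification of homomorphism homogeneous oriented graphs}, arXiv:2403.04393.

\bibitem{PP16}
Ch.~Pech and M.~Pech, \emph{Towards a Ryll-Nardzewski-type theorem for weakly oligomorphic structures}, Math. Log. Q. \textbf{62} (2016), 25--34.

\end{thebibliography}

\end{document}
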